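\documentclass{amsart}
\usepackage{amssymb,amscd,enumerate}

\newcommand{\bd}{\boldsymbol}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wh}{\widehat}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Po}{\operatorname{P}}
\newcommand{\HH}{\operatorname{H}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem1}{Theorem 1}
\newtheorem*{Theorem2}{Theorem 2}
\newtheorem{proposition}[theorem]{Proposition}
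\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Vanishing of cohomology in codimension four]
{Vanishing of cohomology in codimension four\\
without the classification of Tor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a direct proof of a theorem of \c Sega: over a Gorenstein local
ring of codimension at most $4$ whose completion has no embedded
deformation, eventual vanishing of $\Tor$ or $\Ext$ for two finite modules
forces one of them to have finite projective dimension. Symmetry in the
vanishing of $\Ext$, for all Gorenstein rings of codimension at most $4$,
follows. Earlier proofs depend on the classification of Tor algebras and on
the rationality of Poincar\'e series. We replace both by one Pfaffian
identity in Koszul homology, which we prove by linkage.
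\end{abstract}

\maketitle

\section*{Introduction}

We consider finite modules $M$, $N$ over a commutative noetherian local
ring $(R,\fm,k)$. We write $\wh R$ for the completion of $R$ and put
$\codim R=\edim R-\dim R$. As in \cite{Se}, set
\begin{align*}
e_R(M,N)&=\sup\{i\mid \Ext_R^i(M,N)\ne 0\},\\
t^R(M,N)&=\sup\{i\mid \Tor^R_i(M,N)\ne 0\}.
\end{align*}
A \emph{deformation} of $R$ is a local ring $R'$ with $R\cong R'/(\bd f)$
for a regular sequence $\bd f$. It is \emph{embedded} if $\bd f$ is
non-empty and lies in the square of the maximal ideal.

Avramov and Buchweitz \cite{AB} discovered that finiteness of $e_R(M,N)$ is
symmetric in $M$ and $N$ when $R$ is a complete intersection, and Huneke and
Jorgensen \cite{HJ} found other Gorenstein rings with this property.
\c Sega \cite{Se} established it in codimension at most $4$, by means of
the following result.

\begin{Theorem1}
Suppose that $R$ is Gorenstein, that $\codim R\le4$, and that $\wh R$ has no
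embedded deformation. If $e_R(M,N)<\infty$ or $t^R(M,N)<\infty$, then
$\pd_RM<\infty$ or $\pd_RN<\infty$.
\end{Theorem1}

The proof in \cite{Se} comes at the end of a long chain of results. The
minimal resolution of $\wh R$ over a regular ring is a DG algebra, by
separate arguments of Kustin and Miller \cite{KM1} and Kustin \cite{K},
depending on the characteristic. The resulting Tor algebras are classified
in \cite{KM2}. The classification gives Golod homomorphisms and a table of
common denominators for Poincar\'e series \cite{JKM}, and Avramov \cite{A1}
identifies the entries that correspond to embedded deformations. \c Sega
then factors each polynomial in the table. Shekhar and Gupta \cite{SG} have
replaced this last step by a uniform argument about real roots, which gives
the simplest earlier proof known to us. They still need the rest of the
chain, to know that a suitable denominator exists and does not vanish at $1$.

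Our proof uses no part of this chain. Its starting point is that, in the
Koszul homology algebra $A$ of a Gorenstein ring of codimension $4$ that is
not a complete intersection, \emph{every alternating form
$(a,b)\mapsto abw$ on $A_1$, with $w\in A_2$, has rank at most $2$}. This
is proved in Section 2, in all characteristics at once. Linear algebra then
shows that either $\wh R$ has an embedded deformation, or some non-zero
element of $A_1$ annihilates $A_1$. In the second case one exact sequence,
constructed in Section 3, gives an estimate for Poincar\'e series that
suffices by Section 1. No denominator is computed, and rationality is not
needed. Apart from basic homological algebra, we use three textbook
theorems: Poincar\'e duality for $A$, the Buchsbaum--Eisenbud structure
theorem, and Pringsheim's theorem. Theorem 1 is proved as part of
Theorem \ref{T1}.

A module $M$ has \emph{finite CI-dimension} \cite{AGP} if, after some flat
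local extension of $R$, it has finite projective dimension over a
deformation. In Section 4 we deduce the second theorem of \cite{Se}, which
contains the symmetry statement.

\begin{Theorem2}
Suppose that $R$ is Gorenstein with $\codim R\le4$ and that $M,N\ne0$. When
$e_R(M,N)$ or $t^R(M,N)$ is finite, one of the two modules has finite
CI-dimension. In the first case
\[
e_R(M,N)=\dim R-\depth_RM\quad\text{and}\quad e_R(N,M)=\dim R-\depth_RN,
\]
and in the second $t^R(M,N)\le\dim R-\min\{\depth_RM,\depth_RN\}$.
\end{Theorem2}

Several ideas are borrowed. Multiplying Poincar\'e series to study vanishing
of $\Tor$ goes back to C.~Miller \cite{M}, the use of Pringsheim's theorem
here to \cite{Se}, and the observation that the relevant denominator is
monotone on $(0,1)$ to \cite[\S3]{SG}. Linkage \cite{PS} is used to study
Tor algebras in \cite{AKM}. The statements of Section 2 can be read off from
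\cite{KM2} and \cite{A1}; the point is to reach them directly. Section 3 is
modeled on the Golod homomorphisms of \cite{JKM} and on Levin's theorem that
such homomorphisms yield common denominators, see \cite{AKM}. Section 4
follows \cite{Se} and \cite{AY}.

\section{Poincar\'e series}

In this section $R$ is any local ring. For a finite module $L$ we set
\[
\Po^R_L(t)=\sum_{i\ge0}\rank_k\Tor_i^R(L,k)\,t^i.
\]
Following \cite{AINS}, we call $R$ \emph{Tor-friendly} if $t^R(M,N)<\infty$
always implies that $M$ or $N$ has finite projective dimension. The first
lemma is well known, cf.\ \cite[2.1]{HJ}.

\begin{lemma}\label{ext}
If $R$ is Gorenstein and Tor-friendly, and $e_R(M,N)<\infty$, then
$\pd_RM<\infty$ or $\pd_RN<\infty$.
\end{lemma}

\begin{proof}
As $R$ has finite injective dimension, we may pass to a syzygy of $N$ and
assume that $N$ is maximal Cohen--Macaulay. With $N^*=\Hom_R(N,R)$ we have
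\[
\RHom_R(M,N)\simeq\RHom_R(M\otimes^{\mathbf L}_RN^*,R).
\]
The functor $\RHom_R(-,R)$ is a duality on complexes with degreewise finite
homology, and it preserves boundedness. Thus $t^R(M,N^*)<\infty$. Hence
either $\pd_RM<\infty$, or $N^*$ is free, and then so is $N$.
\end{proof}

\begin{chunk}\label{pringsheim}
Pringsheim's theorem \cite[7.21]{Ti} says that a power series with
non-negative coefficients and radius of convergence $r\in(0,\infty)$ has a
singular point at $t=r$.
\end{chunk}

\begin{proposition}\label{criterion}
Let $s\ge1$ be an integer and $h(t)$ a power series with non-negative
coefficients that converges for $|t|<1$. Assume that
\begin{enumerate}[\quad\rm(1)]
\item $\liminf_{t\to1^-}(1-t)^sh(t)>0$;
\item for each finite $R$-module $L$ the series
$g_L(t)=(1-th(t))\Po^R_L(t)$ converges for $|t|<1$, and $(1-t)^sg_L(t)$ is
bounded on $[0,1)$.
\end{enumerate}
Then $R$ is Tor-friendly.
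\end{proposition}

\begin{proof}
The function $d(t)=1-th(t)$ has negative derivative on $(0,1)$. It satisfies
$d(0)=1$ and tends to $-\infty$ as $t\to1^-$. So it has exactly one zero
$\rho$ in $[0,1)$, and this zero is simple.

Let $t^R(M,N)<\infty$. Passing to a syzygy of $M$, we may assume
$\Tor^R_i(M,N)=0$ for $i>0$. The tensor product of the minimal resolutions
of $M$ and $N$ is then a minimal resolution of $M\otimes_RN$, whence
\[
g_M(t)\,g_N(t)=d(t)\,g_{M\otimes_RN}(t).
\]
One of $g_M$, $g_N$ therefore vanishes at $\rho$, say $g_M$. The meromorphic
function $g_M/d$ on the unit disc then has no pole on $[0,1)$. Its Taylor
series is $\Po^R_M(t)$, which thus converges on $[0,1)$ by
\ref{pringsheim}. By (1) and (2), $g_M/d$ stays bounded as $t\to1^-$. Hence
the Betti numbers of $M$ have a finite sum, that is, $\pd_RM<\infty$.
\end{proof}

\section{Koszul homology}

In this section $R=Q/I$, where $(Q,\fn,k)$ is a regular local ring and
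$I\subseteq\fn^2$. We assume that $R$ is Gorenstein of codimension $c\le4$
and is not a complete intersection. Since Gorenstein rings of codimension at
most $2$ are complete intersections, $c$ is $3$ or $4$.

\begin{chunk}\label{duality}
Let $K^Q$ be the Koszul complex on a minimal generating set of $\fn$, and
set
\[
A=\HH(K^Q\otimes_QR)=\Tor^Q(R,k).
\]
The space $A_1=I/\fn I$ has rank $n\ge c$, and $A_i=0$ for $i>c$. By Avramov
and Golod, see \cite[3.4.5]{BH}, the space $A_c$ has rank one and the
products $A_i\times A_{c-i}\to A_c$ are perfect pairings. We identify $A_c$
with $k$.

When $c=4$ the ranks of the $A_i$ are $1,n,2n-2,n,1$, because their
alternating sum is zero. In this case each $w\in A_2$ defines an alternating
form
\[
\omega_w\colon A_1\times A_1\to k,\qquad \omega_w(a,b)=abw.
\]
\end{chunk}

\begin{chunk}\label{square}
In a Koszul complex $K$ over any ring there is a divided square
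$K_2\to K_4$, written $x\mapsto x^{(2)}$. It is obtained by specializing
$x^2/2$ from the generic case over $\mathbb Z$, so it satisfies
\begin{gather*}
(x+x')^{(2)}=x^{(2)}+xx'+x'^{(2)},\qquad (rx)^{(2)}=r^2x^{(2)},\\
\partial(x^{(2)})=x\,\partial(x),\qquad (yy')^{(2)}=0\ \text{ for }y,y'\in K_1.
\end{gather*}
It induces a map $\HH_2(K)\to\HH_4(K)$. Indeed, the boundaries in $K_2$ are
sums of elements $b=\partial(ry_1y_2y_3)$, with $r$ a scalar and $y_i$ basis
elements of $K_1$. Such an element involves only three basis elements, so
$b^{(2)}=0$. For a cycle $x$, the difference $(x+b)^{(2)}-x^{(2)}=xb$ is
then a boundary.
\end{chunk}

\begin{lemma}\label{pfaffian}
One has $A_1^{\,c}=0$. If $c=4$, then $\rank\omega_w\le2$ for every
$w\in A_2$.
\end{lemma}

The first assertion is a case of a theorem of Wiebe and Bruns, see
\cite[\S2.3]{BH}. Here it is a by-product of the proof of the second.

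\begin{proof}
Take any $a_1,\dots,a_c\in A_1$. The ideal $\fn I$ has height $c$, so by
prime avoidance for cosets \cite[Theorem 124]{Ka} the $a_i$ lift to a
regular sequence $f_1,\dots,f_c$ in $I$. Set $S=Q/(f_1,\dots,f_c)$ and
$K=K^Q\otimes_QS$. Then $B=\HH(K)$ is the exterior algebra on the classes
$b_i\in B_1$ of the $f_i$, and the natural map $B\to A$ sends $b_i$ to $a_i$.

The ring $S$ is Gorenstein, and $R$ and $IS$ are maximal Cohen--Macaulay
$S$-modules. Also $\Hom_S(R,S)\cong R$, as $R$ is Gorenstein. Dualizing
$0\to IS\to S\to R\to0$ thus gives an exact sequence
\[
0\to R\xrightarrow{\ u\ }S\to\Hom_S(IS,S)\to0.
\]
The element $u\in S$ annihilates $IS\ne0$, so it is not a unit, and hence
$uB=0$. The last module is maximal Cohen--Macaulay, so its projective
dimension over $Q$ is $c$. Consequently the $B$-linear map
$\beta\colon A\to B$ induced by $u$ is injective in degree $c$. As
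$\beta(1)=0$, we get $\beta(a_1\cdots a_c)=b_1\cdots b_c\,\beta(1)=0$, and
so $a_1\cdots a_c=0$.

Now let $c=4$ and $w\in A_2$. Write $\beta(w)=\sum_{i<j}p_{ij}b_ib_j$ with
$p_{ij}\in k$. By \ref{square},
\[
\beta(w)^{(2)}=p\,b_1b_2b_3b_4,\qquad\text{where}\quad
p=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}.
\]
Represent $w$ by an element $z\in K_2$ with $\partial(z)\in IK_1$, so that
$uz$ represents $\beta(w)$. The element $uz^{(2)}$ is a cycle, since its
boundary is $z\cdot u\partial(z)=0$. As $uB=0$, the cycle
$(uz)^{(2)}=u\cdot uz^{(2)}$ is a boundary. Therefore $p=0$.

Finally, $\beta(a_ia_jw)=b_ib_j\beta(w)$. Hence there is a scalar
$\lambda\ne0$ such that
$\omega_w(a_i,a_j)=\lambda\operatorname{sgn}(i,j,l,m)\,p_{lm}$ whenever
$\{i,j,l,m\}=\{1,2,3,4\}$ and $l<m$. The Pfaffian of $\omega_w$ on
$a_1,\dots,a_4$ is thus $\lambda^2p=0$. The $a_i$ were arbitrary, so
$\rank\omega_w\le2$.
\end{proof}

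\begin{chunk}\label{BE}
An ideal $\fb$ of grade $3$ in a local ring $P$ is called Gorenstein if
$\pd_P(P/\fb)=3$ and $\Ext^3_P(P/\fb,P)\cong P/\fb$. By Buchsbaum and
Eisenbud \cite{BE}, see also \cite[3.4.1]{BH}, such an ideal is generated by
the submaximal Pfaffians of an alternating matrix of odd size with entries
in the maximal ideal. Conversely, the submaximal Pfaffians of such a matrix
generate an ideal of grade at most $3$, and it is Gorenstein if its grade
is $3$.
\end{chunk}

\begin{proposition}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}[\quad\rm(1)]
\item One has $c=4$, and $R$ has an embedded deformation $R'=Q/I'$ that is
Gorenstein of codimension $3$.
\item There is a surjection of graded algebras $\pi\colon A\to\Lambda$,
where $\Lambda$ is an exterior algebra on $s$ generators of degree $1$ and
$1\le s\le c-2$, whose kernel $\fp$ satisfies
\begin{enumerate}[\rm(a)]
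\item $\fp_1\fp_i=0$ for $i<c-s$;
\item $vA_1=0$ for some non-zero $v\in\fp_1$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
If $A_1^2=0$, then $A_1A_{c-2}=0$ by duality. In this case (2) holds with
$s=1$ and any surjection $\pi$. So assume $A_1^2\ne0$. Then
$A_1^2A_{c-2}\ne0$, and Lemma \ref{pfaffian} forces $c=4$.

By the same lemma, each non-zero $\omega_w$ equals $x_1\wedge x_2$ for a
basis $x_1,x_2$ of a plane in $\Hom_k(A_1,k)$. Let $\mathcal L$ be the set
of these planes. Any two of them have non-zero intersection, for otherwise
some $\omega_{w+w'}$ would have rank $4$. By duality, $ab=0$ if and only if
$\omega_w(a,b)=0$ for all $w$. This has two consequences.
\begin{enumerate}[\quad\rm(i)]
\item An element $v\in A_1$ satisfies $vA_1=0$ if and only if all planes in
$\mathcal L$ vanish on $v$.
\item A subspace $U\subseteq A_1$ satisfies $U^2=0$ if each plane in
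$\mathcal L$ contains a non-zero linear form that vanishes on $U$.
\end{enumerate}

\emph{Case} 1: \emph{$vA_1=0$ for some non-zero $v\in A_1$.} Choose $w$ with
$\omega_w=x_1\wedge x_2\ne0$. Let $\Lambda$ be the exterior algebra on
$\varepsilon_1,\varepsilon_2$, and set
\[
\pi(a)=x_1(a)\varepsilon_1+x_2(a)\varepsilon_2\quad(a\in A_1),\qquad
\pi(y)=(yw)\,\varepsilon_1\varepsilon_2\quad(y\in A_2).
\]
This defines a surjection of algebras with $\fp_1=\Ker x_1\cap\Ker x_2$. We
have $v\in\fp_1$ by (i), and $\fp_1^2=0$ by (ii), since every plane in
$\mathcal L$ meets $kx_1+kx_2$. Thus (2) holds with $s=2$.

\emph{Case} 2: \emph{there is no such $v$.} By (i), the planes in
$\mathcal L$ span a space of rank $n\ge4$. Choose $L\ne L'$ and
$L''\not\subseteq L+L'$ in $\mathcal L$, and write $L\cap L'=kx$. A plane in
$\mathcal L$ that does not contain $x$ meets $L$ and $L'$ in different
lines, so it lies in $L+L'$. In particular $x\in L''$, and so
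$L''\cap(L+L')=kx$. Since each plane in $\mathcal L$ meets $L''$, it follows
that each one contains $x$.

By (ii), the hyperplane $U=\Ker x$ has $U^2=0$. Choose
$e\in A_1\smallsetminus U$. An element of $U$ killed by $e$ annihilates
$A_1$, so it is zero. Thus $e\colon A_1\to A_2$ has rank $n-1$. By duality,
the maps in the complex
\[
0\to A_0\xrightarrow{e}A_1\xrightarrow{e}A_2\xrightarrow{e}A_3
\xrightarrow{e}A_4\to0
\]
have ranks $1,n-1,n-1,1$. The complex is therefore exact, by \ref{duality}.

Lift $e$ to $f\in I$ and set $P=Q/(f)$. By Tate \cite[Theorem 4]{Ta}, a
$P$-free resolution of $k$ is obtained from $K^Q\otimes_QP$ by adjoining a
divided power variable $T$ that kills the class of $f$. Tensor it with $R$
and filter by the divided powers of $T$. The spectral sequence converges to
$\Tor^P(R,k)$, and its first page is $\bigoplus_iAT^{(i)}$ with differential
$aT^{(i)}\mapsto eaT^{(i-1)}$. Its second page is thus $A/eA$, so $\pd_PR$
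is finite. As $P$ and $R$ are Gorenstein, $I/(f)$ is a Gorenstein ideal of
grade $3$ in $P$.

Lift the matrix provided by \ref{BE} to an alternating matrix over $Q$, and
let $I'$ be the ideal of its submaximal Pfaffians. Then $I=I'+(f)$, so $I'$
has height at least $3$. By \ref{BE}, the ring $R'=Q/I'$ is Gorenstein of
dimension $\dim R+1$. Hence $f\in\fn^2$ is $R'$-regular, and (1) holds.
\end{proof}

\section{Gorenstein rings of small codimension}

Until Theorem \ref{T1} we keep the notation of Section 2 and assume that
\ref{dichotomy}(2) holds. We refer to \cite{A2} for DG algebras and adjunction
of variables, and recall that tensoring with a semifree DG module is exact
and preserves quasi-isomorphisms. For a complex $X$ over $k$ we set
$h_X(t)=\sum_i\rank_k\HH_i(X)\,t^i$. The symbol $\preccurlyeq$ denotes
coefficientwise inequality.

\begin{chunk}\label{model}
Tate's construction \cite{Ta} gives a graded-commutative DG algebra
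resolution $F$ of $R$ by finite free $Q$-modules, in which $F_0=Q$ and a
basis of $F_1$ maps to a minimal generating set of $I$. It need not be
minimal. Since $\pd_QR=c$, the quotient of $F$ by the DG ideal
$\partial(F_{c+1})+F_{>c}$ is again such a resolution, so we may assume
$F_{>c}=0$. The DG algebra $D=F\otimes_Qk$ then satisfies
\[
\HH(D)=A,\qquad D_0=k,\qquad \partial(D_{\le2})=0,\qquad D_{>c}=0.
\]
In particular $D_1=A_1$, and the only boundary in $D_c$ is $0$.

As $D_{\le2}$ consists of cycles and $\Lambda_{>2}=0$, the map $\pi$ induces
a surjection of DG algebras $D\to\Lambda$. Let $\fa$ be its kernel.
\end{chunk}

\begin{chunk}\label{adjoin}
Choose $e_1,\dots,e_s\in D_1$ that map to the generators of $\Lambda$.
Adjoin divided power variables of degree $2$ to kill them, and set
\[
C=D\langle T_1,\dots,T_s\mid\partial T_j=e_j\rangle,\qquad J=\fa C.
\]
The DG $D$-module $C$ is semifree on the monomials $T^{(\alpha)}$ with
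$\alpha\in\mathbb N^s$. If $X$ is a DG $D$-module with homology of finite
rank, then filtering by $|\alpha|$ gives
\begin{equation}\label{upper}
h_{X\otimes_DC}(t)\preccurlyeq h_X(t)/(1-t^2)^s.
\end{equation}
The DG algebra $C/J=\Lambda\langle T_1,\dots,T_s\rangle$ is the standard
resolution of $k$ over $\Lambda$. Hence $W=\HH(J)$ maps isomorphically onto
$\HH_{\ge1}(C)$. We view $W$ as a DG $D$-module through $D\to k$, with zero
differential.
\end{chunk}

\begin{lemma}\label{formal}
In the derived category of DG $D$-modules, $J$ is isomorphic to $W$.
\end{lemma}

\begin{proof}
We first show that $\HH(J^2)\to\HH(C)$ is zero.

Let $(-)^\vee$ denote the graded $k$-dual, and let $\tau\in D^\vee$ be a
linear form on $D_c$ that is non-zero on $A_c$. By \ref{duality}, the map
$x\mapsto x\tau$ is a quasi-isomorphism of DG $D$-modules
$\theta\colon D\to\Sigma^cD^\vee$.

Consider a product of three homogeneous elements of $\fa$, of total degree
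$c\le4$. Two of the factors have degree $1$, so their product is a boundary
by \ref{dichotomy}(a). The third has degree at most $2$, so it is a cycle.
The whole product is a boundary in $D_c$, hence zero. Thus $\tau(\fa^3)=0$,
which means that $\theta$ maps $\fa^2$ into
$\Sigma^c(D/\fa)^\vee=\Sigma^c\Lambda^\vee\cong\Sigma^{c-s}\Lambda$.
Tensoring with $C$ we get a commutative square
\[
\begin{CD}
J^2 @>>> \Sigma^{c-s}(C/J)\\
@VVV @VVV\\
C @>{\simeq}>> \Sigma^cD^\vee\otimes_DC
\end{CD}
\]
It shows that $\HH_i(J^2)\to\HH_i(C)$ is zero for $i\ne c-s$. For $i=c-s$,
which is $2$ or $3$, we have $(J^2)_i=\fa_1\fa_{i-1}$. This space consists
of boundaries of $D$, again by \ref{dichotomy}(a). The assertion follows.

Since $\HH(J)\to\HH(C)$ is injective, $\HH(J^2)\to\HH(J)$ is zero as well.
So $W$ embeds in $\HH(Y)$, where $Y=J/J^2$. Now $Y$ is a DG module over
$C/J$, and $\HH(C/J)=k$. A choice of cycles representing a basis of $\HH(Y)$
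therefore gives the quasi-isomorphisms in the diagram of DG $D$-modules
\[
J\to Y\xleftarrow{\ \simeq\ }(C/J)\otimes_k\HH(Y)
\xrightarrow{\ \simeq\ }\HH(Y)\to W,
\]
in which the last map is a $k$-linear retraction. The composite induces the
identity on homology.
\end{proof}

\begin{proposition}\label{friendly}
If \textup{\ref{dichotomy}(2)} holds, then $R$ is Tor-friendly.
\end{proposition}

\begin{proof}
We apply Proposition \ref{criterion} to $h(t)=h_J(t)$. This series converges
for $|t|<1$, by \eqref{upper} with $X=D$.

(1) Let $v$ be as in \ref{dichotomy}(b). The elements $e_1,\dots,e_s,v$ are
linearly independent, so by duality there is a cycle $y\in D_{c-1}$ with
$e_jy=0$ for all $j$ and $vy\ne0$. These relations hold in $D$, since $D_c$
contains no non-zero boundary. Thus all $yT^{(\alpha)}$ are cycles in $C$.

When a boundary of $C$ is written in the basis $T^{(\alpha)}$, its
coefficients of degree $c-1$ lie in $\partial(D_c)+D_1D_{c-2}$.
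Multiplication by $v$ sends this space to boundaries in $D_c$, that is, to
zero. As $vy\ne0$, the classes of the $yT^{(\alpha)}$ are linearly
independent. Hence $h(t)\succcurlyeq t^{c-1}/(1-t^2)^s$, which gives
\ref{criterion}(1).

(2) Let $L$ be a finite $R$-module and $G$ a semifree resolution of $L$ over
$F$. Then $G$ is a free resolution of $L$ over $Q$, and $G\otimes_FR$ is one
over $R$. So the semifree DG $D$-module $X=G\otimes_Qk$ satisfies
\[
h_X(t)=\Po^Q_L(t)\in\mathbb Z[t]\quad\text{and}\quad
\HH(X\otimes_Dk)=\Tor^R(L,k).
\]
Write $V=\Tor^R(L,k)$ and apply $X\otimes_D-$ to $0\to J\to C\to C/J\to0$.
By Lemma \ref{formal} the homology sequence reads
\[
\cdots\to(V\otimes_kW)_i\xrightarrow{\varphi_i}\HH_i(X\otimes_DC)
\xrightarrow{\psi_i}V_i\to(V\otimes_kW)_{i-1}\to\cdots
\]
Set $\varphi(t)=\sum_i(\rank\varphi_i)t^i$ and
$\psi(t)=\sum_i(\rank\psi_i)t^i$. Computing the ranks of the connecting maps
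in two ways gives
$\Po^R_L(t)-\psi(t)=t\bigl(h(t)\Po^R_L(t)-\varphi(t)\bigr)$, that is,
\[
(1-th(t))\Po^R_L(t)=\psi(t)-t\varphi(t).
\]
On the other hand, exactness and \eqref{upper} give
\[
\varphi(t)+\psi(t)=h_{X\otimes_DC}(t)\preccurlyeq\Po^Q_L(t)/(1-t^2)^s.
\]
As $\varphi$ and $\psi$ have non-negative coefficients, \ref{criterion}(2)
follows.
\end{proof}

\begin{theorem}\label{T1}
Let $R$ be any Gorenstein local ring with $\codim R\le4$. Then either
$\wh R$ is Tor-friendly, or it has an embedded deformation that is
Gorenstein and Tor-friendly.

In particular, if $\wh R$ has no embedded deformation and $e_R(M,N)$ or
$t^R(M,N)$ is finite, then $\pd_RM<\infty$ or $\pd_RN<\infty$.
\end{theorem}

\begin{proof}
Completion does not change $e_R(M,N)$, $t^R(M,N)$ or projective dimensions.
So we may assume $R=Q/I$, with $(Q,\fn)$ regular and $I\subseteq\fn^2$. If
$R$ is a complete intersection, then the Tor-friendly ring $Q$ is either
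equal to $R$ or an embedded deformation of it.

Otherwise we apply Proposition \ref{dichotomy}. In case (2), $R$ is
Tor-friendly by Proposition \ref{friendly}. In case (1), the deformation
$R'$ has codimension $3$ and is not a complete intersection. It must then
satisfy (2), so it is Tor-friendly. The last assertion follows from the
first and Lemma \ref{ext}.
\end{proof}

\section{Finite CI-dimension}

In this section we pass from Theorem \ref{T1} to Theorem 2. Two further
results are needed; in both, $R$ is Gorenstein and $M$, $N$ are non-zero.

\begin{chunk}\label{isch}
If $M$ or $N$ has finite projective dimension, then
$e_R(M,N)=\dim R-\depth_RM$. For $M$ this follows from Nakayama's lemma and
the Auslander--Buchsbaum formula. For $N$, which then has finite injective
dimension, it is a theorem of Ischebeck \cite[2.6]{I}.
\end{chunk}

\begin{chunk}\label{AB}
Suppose that the finite values of $e_R(-,-)$ on pairs of finite modules have
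a common upper bound. Then $e_R(M,N)<\infty$ implies $e_R(N,M)<\infty$, by
Huneke and Jorgensen \cite[4.1]{HJ}.
\end{chunk}

\begin{proof}[Proof of Theorem \textup{2}]
We may assume that $R$ is complete. By Theorem \ref{T1} we have
$R=R'/(\bd f)$, where $R'$ is Gorenstein and Tor-friendly and $\bd f$ is a
regular sequence of length $r\ge0$. Consider the change of rings spectral
sequences
\[
\Ext^p_R(M,N)^{\binom rq}\Longrightarrow\Ext_{R'}^{p+q}(M,N),\qquad
\Tor_p^R(M,N)^{\binom rq}\Longrightarrow\Tor^{R'}_{p+q}(M,N).
\]
Their corner terms show that $e_{R'}(M,N)=e_R(M,N)+r$ when $e_R(M,N)$ is
finite, and that $t^{R'}(M,N)=t^R(M,N)+r$ when $t^R(M,N)$ is finite. In
either case one of the modules has finite projective dimension over $R'$,
where for $\Ext$ we use Lemma \ref{ext}. That module has finite CI-dimension
over $R$.

If $e_R(M,N)$ is finite, then \ref{isch}, applied over $R'$, gives
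\[
e_R(M,N)=\dim R'-\depth_RM-r=\dim R-\depth_RM.
\]
So the finite values of $e_R(-,-)$ are at most $\dim R$. By \ref{AB} the
number $e_R(N,M)$ is finite too, and the same formula applies to it.

If $t^R(M,N)$ is finite and, say, $\pd_{R'}M<\infty$, then
\[
t^R(M,N)\le\pd_{R'}M-r=\dim R-\depth_RM.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} T.~Araya, Y.~Yoshino, \emph{Remarks on a depth formula, a grade
inequality and a conjecture of Auslander}, Comm. Algebra \textbf{26} (1998),
3793--3806.

\bibitem{A1} L.~L.~Avramov, \emph{Homological asymptotics of modules over
local rings}, Commutative algebra (Berkeley, 1987), MSRI Publ. \textbf{15},
Springer, 1989, 33--62.

\bibitem{A2} L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures
on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998,
1--118.

\bibitem{AB} L.~L.~Avramov, R.-O.~Buchweitz, \emph{Support varieties and
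cohomology over complete intersections}, Invent. Math. \textbf{142} (2000),
285--318.

\bibitem{AGP} L.~L.~Avramov, V.~N.~Gasharov, I.~V.~Peeva, \emph{Complete
intersection dimension}, Publ. Math. IH\'ES \textbf{86} (1997), 67--114.

\bibitem{AINS} L.~L.~Avramov, S.~B.~Iyengar, S.~Nasseh, K.~Sather-Wagstaff,
\emph{Persistence of homology over commutative noetherian rings},
J. Algebra \textbf{610} (2022), 463--490.

\bibitem{AKM} L.~L.~Avramov, A.~R.~Kustin, M.~Miller, \emph{Poincar\'e
series of modules over local rings of small embedding codepth or small
linking number}, J. Algebra \textbf{118} (1988), 162--204.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge Univ. Press, 1998.

\bibitem{BE} D.~A.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for
finite free resolutions, and some structure theorems for ideals of
codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

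\bibitem{HJ} C.~Huneke, D.~A.~Jorgensen, \emph{Symmetry in the vanishing of
Ext over Gorenstein rings}, Math. Scand. \textbf{93} (2003), 161--184.

\bibitem{I} F.~Ischebeck, \emph{Eine Dualit\"at zwischen den Funktoren Ext
und Tor}, J. Algebra \textbf{11} (1969), 510--531.

\bibitem{JKM} C.~Jacobsson, A.~R.~Kustin, M.~Miller, \emph{The Poincar\'e
series of a codimension four Gorenstein ring is rational}, J. Pure Appl.
Algebra \textbf{38} (1985), 255--275.

\bibitem{Ka} I.~Kaplansky, \emph{Commutative rings}, revised edition,
Univ. of Chicago Press, 1974.

\bibitem{K} A.~R.~Kustin, \emph{Gorenstein algebras of codimension four and
characteristic two}, Comm. Algebra \textbf{15} (1987), 2417--2429.

\bibitem{KM1} A.~R.~Kustin, M.~Miller, \emph{Algebra structures on minimal
resolutions of Gorenstein rings of embedding codimension four}, Math. Z.
\textbf{173} (1980), 171--184.

\bibitem{KM2} A.~R.~Kustin, M.~Miller, \emph{Classification of the
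Tor-algebras of codimension four Gorenstein local rings}, Math. Z.
\textbf{190} (1985), 341--355.

\bibitem{M} C.~Miller, \emph{Complexity of tensor products of modules and a
theorem of Huneke--Wiegand}, Proc. Amer. Math. Soc. \textbf{126} (1998),
53--60.

\bibitem{PS} C.~Peskine, L.~Szpiro, \emph{Liaison des vari\'et\'es
alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{Se} L.~M.~\c Sega, \emph{Vanishing of cohomology over Gorenstein
rings of small codimension}, Proc. Amer. Math. Soc. \textbf{131} (2003),
2313--2323.

\bibitem{SG} S.~Shekhar, A.~Gupta, \emph{On Tor-vanishing of local rings},
arXiv:2506.21764.

\bibitem{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings},
Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem{Ti} E.~C.~Titchmarsh, \emph{The theory of functions}, second
edition, Oxford Univ. Press, 1939.

\end{thebibliography}

\end{document}
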